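\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\embeds}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\id}{id}

\title[Quasilinear parabolic PDEs in the Bessel dual scale]
{A short proof of global existence and regularity for quasilinear parabolic PDEs in the Bessel dual scale}
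\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoppe, Meinlschmidt and Neitzel on global-in-time solutions of quasilinear parabolic equations with mixed boundary conditions in the spaces $[W^{-1,p}_D,L^p]_\theta$. The linear equation is studied only in $W^{-1,p}_D$ and $L^p$. The intermediate spaces are reached by approximating the coefficient with Lipschitz functions and summing a geometric series of solution operators. Existence follows from a Picard iteration that converges on the whole time interval. The proof covers the full range of parameters and removes an additional embedding assumption of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

We consider the problem
\begin{equation}\label{eq:concrete}
\left.\begin{aligned}
\partial_t u-\operatorname{div}(\xi(u)\mu\nabla u)+u&=\cF_\Omega(u) &&\text{in }(0,T)\times\Omega,\\
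\nu\cdot\xi(u)\mu\nabla u+\alpha u&=\cF_\Gamma(u) &&\text{on }(0,T)\times\Gamma_N,\\
u&=0 &&\text{on }(0,T)\times\Gamma_D,\\
u(0)&=u_0 &&\text{in }\Omega
\end{aligned}\quad\right\}
\end{equation}
on a nonsmooth domain $\Omega\subset\R^d$. The matrix $\mu$ is bounded and elliptic, $\xi$ is a positive scalar function, and the sources grow at most linearly. The operator $A=-\nabla\cdot\mu\nabla+1$ is assumed to map $W^{1,p}_D$ onto $W^{-1,p}_D$ for some $p>d$. Put $\delta=1-d/p$ and $X_\theta=[W^{-1,p}_D,L^p]_\theta$, and let $\kappa$ be a H\"older exponent for the functions in $A^{-1}L^p$.

Hoppe, Meinlschmidt and Neitzel \cite{HMN} proved that, for data compatible with $X_\theta$, problem \eqref{eq:concrete} has a unique solution in $W^{1,s}(0,T;X_\theta)\cap L^s(0,T;A^{-1}X_\theta)$. Their conditions on $s$ and $\theta\in[0,1]$ amount to
\[
\frac2s<\delta\qquad\text{and}\qquad\theta<\delta+(\kappa-\delta)\Bigl(\theta-\frac2s\Bigr).
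\]
For $\kappa>1$ they also assume an embedding for domains of fractional powers of $A$. We give a simpler proof of their theorem, without that assumption; see Theorem~\ref{thm:main}. Numbered references to \cite{HMN} are to the arXiv version.

\emph{Context.} Meinlschmidt and Rehberg \cite{MR} solved the case $\theta=0$ for bounded sources, by combining a linear H\"older estimate with maximal regularity for continuous coefficients. Bonifacius and Neitzel \cite{BN} treated small $\theta$, and Casas and Chrysafinos \cite{CC} worked in Lebesgue spaces on smooth domains. The only proof of the full result known to us is that of \cite{HMN}. It extends a local solution by excluding blow-up. It then obtains maximal regularity on $X_\theta$ from bilinear interpolation and an invariance principle for operator domains. Finally, it derives H\"older continuity from bounded imaginary powers, the square root property in $L^p$ and interpolation of H\"older spaces, and bootstraps.

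\emph{The idea.} We interpolate the solution operator $S_\eta$ of $\partial_t-\nabla\cdot\eta\mu\nabla+1$. In $W^{-1,p}_D$ it is Lipschitz continuous in $\eta$ for the supremum norm. In $L^p$ its norm grows only \emph{linearly} with the Lipschitz constant of $\eta$. If $\eta$ is $\sigma$-H\"older in space and $\eta_k$ is a Lipschitz approximation at scale $2^{-k}$, then $S_{\eta_{k+1}}-S_{\eta_k}$ has size $2^{-k\sigma}$ at one end of the scale and $2^{k(1-\sigma)}$ at the other. So it has size $2^{k(\theta-\sigma)}$ in $X_\theta$, which is summable for $\theta<\sigma$. No generator or perturbed domain in $X_\theta$ has to be studied.

Combining a weak Lipschitz bound with a tame strong bound is a classical device, due to Tartar \cite{Tartar} and Bona and Smith \cite{BS}; see \cite{ABITZ} for a recent form. The use of continuous and Lipschitz coefficients as end points, and the final bootstrap, come from \cite{HMN}.

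\emph{Outline and organization.} Section~\ref{sec:prelim} contains the setting and the quoted results. Beyond textbook material, these are the identity \eqref{eq:midpoint} and the four linear theorems of Proposition~\ref{prop:quoted}. All but Lamberton's theorem are also quoted in \cite{HMN}, and we make no claim to simplify them. In particular, square root estimates lie behind Proposition~\ref{prop:quoted}(a), although our arguments use no fractional powers. No result of \cite{HMN} and no quasilinear existence theorem is used. Section~\ref{sec:global} proves a H\"older embedding and global existence. Section~\ref{sec:linear} carries out the idea above, and Section~\ref{sec:main} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $I=(0,T)$ and $Q=I\times\Omega$. Spaces are real, and are complexified for interpolation and spectral notions. We write
\[
\Lambda^0=C(\overline\Omega),\qquad \Lambda^a=C^{0,a}(\overline\Omega)\quad(0<a\le1),\qquad \Lambda^a=C^{1,a-1}(\overline\Omega)\quad(1<a<2).
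\]
For a function $\eta$ on $\overline Q$, let $[\eta]_a$ be the supremum over $t$ of the $a$-H\"older seminorm of $\eta(t,\cdot)$. Directly from the definitions,
\begin{equation}\label{eq:logconvex}
\|g\|_{\Lambda^{(1-\lambda)a+\lambda b}}\lesssim\|g\|_{\Lambda^a}^{1-\lambda}\|g\|_{\Lambda^b}^{\lambda}\qquad(a,b,\lambda\in[0,1]).
\end{equation}

Let $E_1\embeds E_0$ be Banach spaces. A space $E$ is of \emph{class} $\lambda$ for this couple if $(E_0,E_1)_{\lambda,1}\embeds E\embeds(E_0,E_1)_{\lambda,\infty}$. The space $[E_0,E_1]_\lambda$ is of class $\lambda$, and $E_0,E_1$ count as classes $0,1$. We use two standard facts \cite[Section~3.5]{BL}.
\begin{itemize}
\item (Reiteration.) If $E,F$ are of classes $a\ne b$, then $(E,F)_{\tau,q}=(E_0,E_1)_{(1-\tau)a+\tau b,q}$.
\item An inequality $\|w\|_E\lesssim\|w\|_{E_0}^{1-\lambda}\|w\|_{E_1}^\lambda$ on $E_1$ implies $(E_0,E_1)_{\lambda,1}\embeds E$.
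\end{itemize}

\subsection{Geometry and function spaces}

\begin{assumption}\label{ass:geometry}
The set $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain. The part $\Gamma_N$ is open in $\partial\Omega$, and $\Gamma_D=\partial\Omega\setminus\Gamma_N$. The set $\Omega\cup\Gamma_N$ is Gr\"oger regular \cite{Groeger}, with volume-preserving bi-Lipschitz charts.
\end{assumption}

The charts give the Sobolev, Rellich and trace theorems. They also give $W^{1,\infty}(\Omega)=\Lambda^1$ and $|\Omega\cap B(x,\ell)|\gtrsim\ell^d$ for $x\in\overline\Omega$, $0<\ell\le1$. Let $W^{1,q}_D$ be the closure in $W^{1,q}(\Omega)$ of the smooth functions vanishing near $\Gamma_D$, and let $W^{-1,q}_D=(W^{1,q'}_D)^*$. Fix $p>d$, put $\delta=1-d/p$, and set
\[
X_0=W^{-1,p}_D,\qquad X_1=L^p,\qquad X_\theta=[X_0,X_1]_\theta,\qquad Y_0=W^{1,p}_D.
\]
Then $Y_0\embeds\Lambda^\delta$, and $X_1\embeds X_0$ is compact. By \cite[Theorems~1.1 and~1.3]{BE},
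\begin{equation}\label{eq:midpoint}
[X_0,Y_0]_{1/2}=X_1.
\end{equation}
Averaging over $\Omega\cap B(x,\ell)$ gives $|g(x)|\lesssim\ell^{-d/p}\|g\|_{L^p}+\ell^a\|g\|_{\Lambda^a}$ for $0<a\le1$. Optimizing in $\ell$ yields
\begin{equation}\label{eq:average}
\|g\|_\infty\lesssim\|g\|_{L^p}^{1-\lambda}\|g\|_{\Lambda^a}^\lambda,\qquad\lambda=\frac{1-\delta}{a+1-\delta}.
\end{equation}

\subsection{The elliptic operator}

For a bounded scalar function $\eta$, define
\[
\langle A_\eta w,\varphi\rangle=\int_\Omega\eta\mu\nabla w\cdot\nabla\varphi+w\varphi\dd x,\qquad A=A_1.
\]

\begin{assumption}\label{ass:iso}
The function $\mu\colon\Omega\to\R^{d\times d}$ is measurable, bounded and uniformly coercive, and $A\colon Y_0\to X_0$ is an isomorphism.
\end{assumption}

Assumptions~\ref{ass:geometry} and~\ref{ass:iso} are in force from now on. Let $Y_\theta=A^{-1}X_\theta$, normed by $\|Aw\|_{X_\theta}$. We fix any
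\[
\kappa\in[\delta,1+\delta]\qquad\text{with}\qquad Y_1\embeds\Lambda^\kappa;
\]
the choice $\kappa=\delta$ is always possible. If $\eta$ is Lipschitz, it acts on $X_0$ by duality, and the product rule gives
\begin{equation}\label{eq:product}
A_\eta=\eta A+N_\eta,\qquad N_\eta w=(1-\eta)w-\mu\nabla w\cdot\nabla\eta,\qquad\|N_\eta\|_{\cL(Y_0,X_1)}\lesssim1+\|\eta\|_{\Lambda^1}.
\end{equation}
The next fact is known \cite[Lemma~6.2]{DKR}. We prove it by the Fredholm argument familiar from Toeplitz operators.

\begin{lemma}\label{lem:iso}
If $\eta\in C(\overline\Omega)$ is positive, then $A_\eta\colon Y_0\to X_0$ is an isomorphism.
\end{lemma}

\begin{proof}
The operator $P_\eta=A_\eta A^{-1}\in\cL(X_0)$ depends continuously on $\eta\in C(\overline\Omega)$. For Lipschitz $\eta$, the difference $P_\eta-\eta=N_\eta A^{-1}$ is compact. Hence $P_\eta P_{1/\eta}-\id$ and $P_{1/\eta}P_\eta-\id$ are compact for positive Lipschitz $\eta$, and by uniform approximation for positive continuous $\eta$. Thus $P_\eta$ is Fredholm. The path $1-\lambda+\lambda\eta$ connects it to $P_1=\id$, so its index is zero. It is injective by coercivity.
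\end{proof}

\subsection{Maximal regularity at the end points}

For $1<s<\infty$, put
\[
\E_\theta=L^s(I,X_\theta),\qquad\W_\theta=W^{1,s}(I,X_\theta)\cap L^s(I,Y_\theta),\qquad Z_\theta=(X_\theta,Y_\theta)_{1/s',s}.
\]
These spaces decrease as $\theta$ increases, and $\E_\theta=[\E_0,\E_1]_\theta$ by \cite[Theorem~5.1.2]{BL}. The space $Z_\theta$ consists of the initial values of functions in $\W_\theta$, with the quotient norm. Moreover,
\begin{equation}\label{eq:time}
\W_\theta\embeds C(\overline I,Z_\theta),\qquad\W_\theta\embeds C^{0,1/s'-\tau}\bigl(\overline I,(X_\theta,Y_\theta)_{\tau,1}\bigr)\quad(0<\tau<1/s');
\end{equation}
see \cite[Section~III.4.10]{Amann95} and \cite[Lemma~3.4]{DER}. Let ${}_0\W_\theta$ be the subspace with $w(0)=0$.

An operator $B$ on $E_0$ with dense domain $E_1$ has \emph{maximal regularity} if $\partial+B$ is an isomorphism from $\{w\in W^{1,s}(I,E_0)\cap L^s(I,E_1):w(0)=0\}$ onto $L^s(I,E_0)$. For constant $B$ this does not depend on $s$ or $T$. We quote the following results.

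\begin{proposition}\label{prop:quoted}\leavevmode
\begin{enumerate}[\upshape(a)]
\item {\upshape(\cite[Theorem~11.5]{ABHR}, with \cite{EHT}.)} For a real, bounded, uniformly coercive matrix function $\rho$ on $\Omega$, the part of $-\nabla\cdot\rho\nabla+1$ in $X_0$ is sectorial and has maximal regularity.
\item {\upshape(\cite{Lamberton}.)} If $-B$ generates a bounded analytic semigroup on an $L^2$ space that is contractive on $L^q$ for all $q\in[1,\infty]$, then $B$ has maximal regularity on $L^q$ for $1<q<\infty$.
\item {\upshape(\cite{PS,Amann04}.)} If $B\in C(\overline I,\cL(E_1,E_0))$ and each $B(t)$ has maximal regularity with domain $E_1$, then so does the nonautonomous operator $B(\cdot)$, for every $s\in(1,\infty)$.
\item {\upshape(\cite[Theorem~2.13]{MR}.)} Let $2/s<\delta$ and $0<c_0\le c_1$. There are $\gamma,C>0$ with the following property. If $\rho\colon Q\to\R^{d\times d}$ is measurable, bounded by $c_1$ and coercive with constant $c_0$, and $g\in\E_0$, then the variational solution of $\partial w-\nabla\cdot\rho\nabla w+w=g$, $w(0)=0$, satisfies $\|w\|_{C^{0,\gamma}(\overline Q)}\le C\|g\|_{\E_0}$.
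\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:endpoints}
For positive $\eta\in C(\overline Q)$, the operators
\[
\partial+A_\eta\colon{}_0\W_0\to\E_0\qquad\text{and}\qquad\partial+\eta A\colon{}_0\W_1\to\E_1
\]
are isomorphisms. Their inverses are uniformly bounded when $\eta$ ranges over a compact set of positive functions in $C(\overline Q)$.
\end{lemma}

\begin{proof}
Freeze $t$. The operator $A_{\eta(t)}$ has maximal regularity on $X_0$ by (a), and its domain is $Y_0$ by Lemma~\ref{lem:iso}.

For $\eta(t)A$ we change the measure, as in \cite{EMR}. This operator is associated with the form of $A$ in $L^2(\Omega,\eta(t)^{-1}\mathrm{d}x)$. That form is real and coercive. The form and its adjoint satisfy the Beurling--Deny criteria \cite[Chapters~2 and~4]{Ouhabaz}, which do not involve the weight. So (b) gives maximal regularity on $X_1$, and the domain is $\{w:\eta(t)Aw\in L^p\}=Y_1$.

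Both operators depend continuously on $\eta(t)\in C(\overline\Omega)$, so (c) applies. The uniform bound follows from the continuity of inversion.
\end{proof}

Write $S_\eta=(\partial+A_\eta)^{-1}\colon\E_0\to{}_0\W_0$. The lemma also holds on each interval $(0,t)$, so $S_\eta$ is \emph{causal}: the restriction of $S_\eta g$ to $[0,t]$ depends only on that of $g$.

\subsection{The problem and its data}

\begin{assumption}\label{ass:data}
We have $2/s<\delta$, $u_0\in Z_0$ and $\alpha\in L^\infty(I,L^\infty(\Gamma_N))$. The function $\xi\colon\R\to\R$ is locally Lipschitz, with $0<\xi_\bullet\le\xi\le\xi^\bullet$. The map $\cF\colon I\times Z_0\to X_0$ is measurable in $t$. There are $\psi\in L^s(I)$ and, for each $M>0$, a function $L_M\in L^s(I)$ such that, for almost every $t$,
\begin{align*}
\|\cF(t,w)\|_{X_0}&\le\psi(t)(1+\|w\|_\infty) &&(w\in Z_0),\\
\|\cF(t,w)-\cF(t,\tilde w)\|_{X_0}&\le L_M(t)\|w-\tilde w\|_{Z_0} &&(\|w\|_{Z_0},\|\tilde w\|_{Z_0}\le M).
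\end{align*}
\end{assumption}

Here $\cF$ combines $\cF_\Omega$ and $\cF_\Gamma$. The embedding $Z_0\embeds C(\overline\Omega)$ will follow from Lemma~\ref{lem:holder}. The Robin term is $\langle\cB_\alpha w,\varphi\rangle=\int_{\Gamma_N}\alpha w\varphi\dd\mathcal H_{d-1}$, and it satisfies
\begin{equation}\label{eq:robin}
\|\cB_{\alpha(t)}w\|_{X_\theta}\lesssim\|\alpha\|_\infty\|w\|_\infty\qquad(0\le\theta<1/p).
\end{equation}
Indeed, the $W^{1,1}$ trace theorem applied to $|\varphi|^{p'}$ gives $\|\varphi\|_{L^{p'}(\partial\Omega)}\lesssim\|\varphi\|_{L^{p'}}^{1/p}\|\varphi\|_{W^{1,p'}}^{1/p'}$. So the trace is bounded on $(L^{p'},W^{1,p'}_D)_{1/p',1}$. This space contains $[L^{p'},W^{1,p'}_D]_{1-\theta}$, whose dual is $X_\theta$.

With $\cG(w)=\cF(w)-\cB_\alpha w$, the abstract form of \eqref{eq:concrete} is
\begin{equation}\label{eq:abstract}
\partial u+A_{\xi(u)}u=\cG(u),\qquad u(0)=u_0.
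\end{equation}
The map $\cG$ satisfies the same two inequalities as $\cF$ once we add $C\|\alpha\|_\infty$ to $\psi$ and $L_M$, which we do.

\section{H\"older continuity and global-in-time solutions}\label{sec:global}

\subsection{The embedding}

Define the nondecreasing, $1$-Lipschitz function
\[
h(r)=\delta+\min\{r,(\kappa-\delta)r\}.
\]
The use of real reiteration in the next proof is close to \cite[Section~4]{DER}.

\begin{lemma}\label{lem:holder}
Let $2/s<\delta$, $\vartheta\in[0,1]$ and $\sigma\in(0,1]$ with $\sigma<h(\vartheta-2/s)$. Then $\W_\vartheta\embeds C^{0,\beta}(\overline I,\Lambda^\sigma)$ for some $\beta>0$.
\end{lemma}

\begin{proof}
Since $h(-\delta)=0$, there is $r\in(-\delta,\vartheta-2/s)$ with $h(r)=\sigma$. Then $\tau=1+(r-\vartheta)/2$ lies in $(0,1/s')$. By \eqref{eq:time} it suffices to embed $V=(X_\vartheta,Y_\vartheta)_{\tau,1}$ into $\Lambda^\sigma$.

Let $D=A^{-1}Y_0$ be the domain of $A^2$ in $X_0$. By \eqref{eq:midpoint}, $X_\vartheta$ is of class $\vartheta/2$ for $(X_0,Y_0)$. Applying $A^{-1}$ shows that $Y_\vartheta$ is of class $\vartheta/2$ for $(Y_0,D)$. As $A$ is sectorial and invertible, $Y_0$ is of class $1/2$ for $(X_0,D)$; see \cite[Section~1.14.3]{Triebel}. For the couple $(X_0,D)$, therefore, $X_\vartheta$ is of class $\vartheta/4$ and $Y_\vartheta$ is of class $(2+\vartheta)/4$, for every $\vartheta\in[0,1]$. Reiteration gives
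\[
V=(X_0,D)_{(2+r)/4,1}=\begin{cases}(X_1,Y_0)_{1+r,1}&\text{if }r<0,\\(Y_0,Y_1)_{r,1}&\text{if }r>0.\end{cases}
\]
If $r=0$, then $V\embeds Y_0\embeds\Lambda^\delta=\Lambda^\sigma$. In the other cases we check the corresponding multiplicative inequality.

Let $r<0$, so $\sigma=\delta+r$. By \eqref{eq:average} with $a=\delta$ we have $\|w\|_\infty\lesssim\|w\|_{X_1}^\delta\|w\|_{Y_0}^{1-\delta}$. Then \eqref{eq:logconvex} between $\Lambda^0$ and $\Lambda^\delta$ gives $\|w\|_{\Lambda^\sigma}\lesssim\|w\|_{X_1}^{-r}\|w\|_{Y_0}^{1+r}$.

Let $r>0$, so $\sigma=(1-r)\delta+r\kappa$. We need $\|w\|_{\Lambda^\sigma}\lesssim\|w\|_{Y_0}^{1-r}\|w\|_{Y_1}^r$. For $\kappa\le1$ this follows from \eqref{eq:logconvex}. For $\kappa>1$, apply \eqref{eq:average} to $\nabla w$ with $a=\kappa-1$ to get
\[
\|w\|_{\Lambda^1}\lesssim\|w\|_{Y_0}^{1-\lambda}\|w\|_{Y_1}^\lambda,\qquad\lambda=\frac{1-\delta}{\kappa-\delta}.
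\]
Now use \eqref{eq:logconvex} between $\Lambda^\delta$ and $\Lambda^1$ with weight $r/\lambda$, which is at most $1$ because $\sigma\le1$.
\end{proof}

In particular, $\W_0\embeds C^{0,\gamma}(\overline Q)$ for small $\gamma>0$, and $Z_0\embeds C(\overline\Omega)$. We take $\gamma$ so small that Proposition~\ref{prop:quoted}(d) also holds for all $\rho=\eta\mu$ with $\xi_\bullet\le\eta\le\xi^\bullet$. By Arzel\`a--Ascoli, $\xi$ maps each ball of $C^{0,\gamma}(\overline Q)$ into a compact set of positive functions in $C(\overline Q)$.

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:existence}
Under Assumption~\ref{ass:data}, problem \eqref{eq:abstract} has exactly one solution $u\in\W_0$. Its norm stays bounded when $\|u_0\|_{Z_0}$, $\|\psi\|_{L^s}$ and $\|\alpha\|_\infty$ do.
\end{theorem}

\begin{proof}
Choose $U\in\W_0$ with $U(0)=u_0$ and $\|U\|_{\W_0}\lesssim\|u_0\|_{Z_0}$. The solutions are the fixed points of
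\[
\Phi(v)=U+S_{\xi(v)}\bigl(\cG(v)-\partial U-A_{\xi(v)}U\bigr)
\]
in $U+{}_0\W_0$. Let $v_0=U$ and $v_{n+1}=\Phi(v_n)$.

\emph{Step 1: the iterates are bounded.} Proposition~\ref{prop:quoted}(d) and causality give a constant $c\ge\|U\|_\infty^s$, independent of $v$, with
\[
\|\Phi(v)(t)\|_\infty^s\le c+c\int_0^t\psi(\tau)^s\|v(\tau)\|_\infty^s\dd\tau.
\]
By induction, $\|v_n(t)\|_\infty^s\le c\exp\bigl(c\int_0^t\psi^s\bigr)$. So $\cG(v_n)$ is bounded in $\E_0$. By (d) again, $v_n$ is bounded in $C^{0,\gamma}(\overline Q)$. Lemma~\ref{lem:endpoints} then bounds $S_{\xi(v_n)}$, and hence bounds $v_n$ in $\W_0$. All these bounds are uniform in the sense of the theorem.

\emph{Step 2: $\Phi$ contracts distances on every bounded set $\cM\subset U+{}_0\W_0$, in an equivalent norm.} Constants may now depend on $\cM$. By Lemma~\ref{lem:endpoints}, the operators $S_{\xi(v)}$, $v\in\cM$, are uniformly bounded, and $\Phi(\cM)$ is bounded in $\W_0$. For $v,\tilde v\in\cM$, put $y=v-\tilde v$ and
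\[
z=\Phi(v)-\Phi(\tilde v)=S_{\xi(v)}\bigl(\cG(v)-\cG(\tilde v)+(A_{\xi(\tilde v)}-A_{\xi(v)})\Phi(\tilde v)\bigr).
\]
Let $n_y(t)=\int_0^t\bigl(\|\partial y\|_{X_0}^s+\|y\|_{Y_0}^s\bigr)$. Extend $y$ by zero to negative times and apply the embeddings of $\W_0$ on $(t-T,t)$. This gives
\[
\|y(t)\|_{Z_0}^s\lesssim n_y(t),\qquad\|y(t)-y(\tau)\|_\infty^s\lesssim(t-\tau)^{\gamma s}n_y(t)\quad(t-T\le\tau\le t).
\]
Averaging over $\tau\in(t-\ell,t)$, where $0<\ell\le T$, we obtain
\[
\|y(t)\|_\infty^s\lesssim\ell^{\gamma s}n_y(t)+\ell^{-1}\int_0^tn_y.
\]
The right-hand side is nondecreasing in $t$. By causality and the Lipschitz conditions, with $M$ a bound for $\cM$ in $C(\overline I,Z_0)$ and with $\ell$ small,
\[
n_z(t)\le C\int_0^tL_M^s\,n_y+C\sup_{\tau\le t}\|y(\tau)\|_\infty^s\le\frac14n_y(t)+\int_0^tm\,n_y,
\]
where $m=C'(1+L_M^s)\in L^1(I)$. For the Bielecki-type norm $\|y\|_*^s=\sup_t\exp\bigl(-4\int_0^tm\bigr)\,n_y(t)$, this implies $\|z\|_*^s\le\frac12\|y\|_*^s$.

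\emph{Step 3: conclusion.} Step~2 with $\cM=\{v_n\}$ shows that $v_n$ converges to some $u$ in $\W_0$. With $\cM=\{v_n\}\cup\{u\}$ it shows that $\Phi(u)=u$. If $\cM$ consists of two solutions, it shows that they coincide.
\end{proof}

\section{Nonautonomous maximal regularity in the intermediate spaces}\label{sec:linear}

In this section $s\in(1,\infty)$ is arbitrary, and $\cK\subset C(\overline Q)$ is a compact set of positive functions. The linear problem is described by two operators on $\E_0$,
\[
P_\eta=A_\eta A^{-1}\qquad\text{and}\qquad R_\eta=AS_\eta.
\]
They obey the same two estimates.

\begin{lemma}\label{lem:tame}
Let $H$ stand for $P$ or $R$. There is $C=C(\cK)$ such that, for $\eta,\zeta\in\cK$,
\begin{align}
\|H_\eta-H_\zeta\|_{\cL(\E_0)}&\le C\|\eta-\zeta\|_\infty,\label{eq:weak}\\
\|H_\eta\|_{\cL(\E_1)}&\le C(1+[\eta]_1)\qquad\text{if }[\eta]_1<\infty.\label{eq:strong}
\end{align}
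\end{lemma}

\begin{proof}
For $P$, estimate \eqref{eq:weak} is H\"older's inequality and \eqref{eq:strong} follows from \eqref{eq:product}. For $R$, estimate \eqref{eq:weak} follows from $S_\eta-S_\zeta=S_\eta(A_\zeta-A_\eta)S_\zeta$ and Lemma~\ref{lem:endpoints}.

Let $[\eta]_1<\infty$. As $Y_1\embeds Y_0$ is compact, $N_\eta\colon\W_1\to\E_1$ is compact by the Aubin--Lions lemma. Hence $\partial+A_\eta=(\partial+\eta A)+N_\eta$ is Fredholm of index zero from ${}_0\W_1$ to $\E_1$. It is injective on ${}_0\W_0$, so it is onto $\E_1$. For $g\in\E_1$, therefore, $w=S_\eta g$ lies in ${}_0\W_1$ and solves $(\partial+\eta A)w=g-N_\eta w$. Both parts of Lemma~\ref{lem:endpoints} now give
\[
\|w\|_{\W_1}\lesssim\|g\|_{\E_1}+(1+[\eta]_1)\|w\|_{\W_0}\lesssim(1+[\eta]_1)\|g\|_{\E_1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:linear}
Let $\theta\in[0,1]$ and $\sigma\in(0,1]$, with $\sigma>\theta$ or $\sigma=1$, and let $M>0$. For every $\eta\in\cK$ with $[\eta]_\sigma\le M$, the map
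\[
\W_\theta\to\E_\theta\times Z_\theta,\qquad w\mapsto(\partial w+A_\eta w,\,w(0)),
\]
is an isomorphism. Its inverse is bounded independently of $\eta$.
\end{theorem}

\begin{proof}
We first show that $H_\eta\in\{P_\eta,R_\eta\}$ is bounded on $\E_\theta$, uniformly in $\eta$. For $\theta=0$ this follows from Lemma~\ref{lem:endpoints}, and for $\theta=1$ it is \eqref{eq:strong}. Let $0<\theta<\sigma$, and use McShane's formula \cite{McShane} to define
\[
\eta_k(t,x)=\min_{y\in\overline\Omega}\bigl\{\eta(t,y)+M2^{k(1-\sigma)}|x-y|\bigr\},\qquad k\ge0.
\]
These functions are continuous, and $\min\eta\le\eta_k\le\eta$. Since $\ell^\sigma-2^{k(1-\sigma)}\ell\le2^{-k\sigma}$ for all $\ell\ge0$,
\[
\|\eta-\eta_k\|_\infty\le M2^{-k\sigma},\qquad[\eta_k]_1\le M2^{k(1-\sigma)}.
\]
Each map $\eta\mapsto\eta_k$ is nonexpansive in $C(\overline Q)$. Together with the first inequality, this shows that all the $\eta$ and $\eta_k$ lie in one compact set of positive functions. Apply Lemma~\ref{lem:tame} to that set. The difference $H_{\eta_{k+1}}-H_{\eta_k}$ has norm $\lesssim2^{-k\sigma}$ on $\E_0$ by \eqref{eq:weak}. It has norm $\lesssim2^{k(1-\sigma)}$ on $\E_1$ by \eqref{eq:strong} and the triangle inequality. Interpolation gives
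\[
\|H_{\eta_{k+1}}-H_{\eta_k}\|_{\cL(\E_\theta)}\lesssim2^{-k\sigma(1-\theta)}\,2^{k(1-\sigma)\theta}=2^{k(\theta-\sigma)}.
\]
The first term $H_{\eta_0}$ is bounded on $\E_0$ and $\E_1$, hence on $\E_\theta$. So $H_{\eta_k}$ converges in $\cL(\E_\theta)$, with a uniform bound. By \eqref{eq:weak} the limit is the restriction of $H_\eta$.

Since $A_\eta=P_\eta A$, the map in the theorem is bounded. It is injective by Lemma~\ref{lem:endpoints}. Given $(f,w_0)\in\E_\theta\times Z_\theta$, choose $U\in\W_\theta$ with $U(0)=w_0$ and $\|U\|_{\W_\theta}\lesssim\|w_0\|_{Z_\theta}$. The solution in $\W_0$ is $w=U+S_\eta(f-\partial U-A_\eta U)$. Thus
\[
Aw=AU+R_\eta(f-\partial U-P_\eta AU)\qquad\text{and}\qquad\partial w=f-P_\eta Aw
\]
both lie in $\E_\theta$, with the required bounds.
\end{proof}

\begin{remark}
Theorem~\ref{thm:linear} contains \cite[Theorem~4.3]{HMN}, where $t\mapsto\eta(t)$ is required to be continuous in $\Lambda^\sigma$. Here a bound in $\Lambda^\sigma$ is enough. This matters for $\theta=1$, since composition with a Lipschitz function $\xi$ need not be continuous on $\Lambda^1$.
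\end{remark}

\section{The quasilinear equation in the scale}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:geometry}, \ref{ass:iso} and~\ref{ass:data} hold, and let $\theta\in[0,1]$ satisfy
\begin{equation}\label{eq:range}
\theta<\delta+(\kappa-\delta)\Bigl(\theta-\frac2s\Bigr).
\end{equation}
Let $u_0\in Z_\theta$, and let $\alpha=0$ if $\theta\ge1/p$. Suppose that there is $\eps_0>0$ with
\begin{equation}\label{eq:F}
\cF(\W_\vartheta)\subset\E_{\min\{\theta,\vartheta+\eps_0\}}\qquad\text{for all }\vartheta\in[0,\theta].
\end{equation}
Then \eqref{eq:abstract} has a unique solution $u\in\W_0$. It belongs to $\W_\theta$ and to $C^{0,\beta}(\overline I,\Lambda^\theta)$ for some $\beta>0$, and the equation holds in $\E_\theta$. The norm $\|u\|_{\W_\theta}$ stays bounded when $\|u_0\|_{Z_\theta}$, $\|\alpha\|_\infty$ and $\|\cF(u)\|_{\E_\theta}$ do.
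\end{theorem}

\begin{proof}
Theorem~\ref{thm:existence} provides $u$. Condition \eqref{eq:range} and $2/s<\delta$ together say that $\theta<h(\theta-2/s)$. Fix $\eps\in(0,\eps_0]$ with $\theta+2\eps<h(\theta-2/s)$. Since $h$ is $1$-Lipschitz,
\[
\vartheta+2\eps<h(\vartheta-2/s)\qquad\text{for all }\vartheta\in[0,\theta].
\]
Suppose that $u\in\W_\vartheta$ with $\vartheta<\theta$, and put
\[
\vartheta^+=\min\{\theta,\vartheta+\eps\},\qquad\sigma=\min\{1,\vartheta+2\eps\}.
\]
Then $\sigma>\vartheta^+$ or $\sigma=1$. Lemma~\ref{lem:holder} gives $[\xi(u)]_\sigma<\infty$, and \eqref{eq:F} and \eqref{eq:robin} give $\cG(u)\in\E_{\vartheta^+}$. By Theorem~\ref{thm:linear}, the linear problem $\partial w+A_{\xi(u)}w=\cG(u)$, $w(0)=u_0$, has a solution in $\W_{\vartheta^+}$. By Lemma~\ref{lem:endpoints} this solution is $u$. After finitely many steps we have $u\in\W_\theta$, and the equation holds in $\E_\theta$. Lemma~\ref{lem:holder} with $\vartheta=\theta$ and $\sigma=\min\{1,\theta+2\eps\}$ gives the H\"older continuity.

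For the last assertion, regard $u$ as the solution for the fixed source $f=\cF(u)$, which satisfies \eqref{eq:F} with $\eps_0=1$. Theorem~\ref{thm:existence} with $\psi=\|f(\cdot)\|_{X_0}$ bounds $u$ in $\W_0$. So $\xi(u)$ ranges over a fixed compact set of positive functions. In each of the finitely many steps, a bound in $\W_\vartheta$ controls $[\xi(u)]_\sigma$ and $\|f-\cB_\alpha u\|_{\E_{\vartheta^+}}$. By Theorem~\ref{thm:linear} it then controls $\|u\|_{\W_{\vartheta^+}}$.
\end{proof}

\begin{remark}
We compare the hypotheses with those of \cite{HMN}. For $\theta<\delta$, condition \eqref{eq:range} is automatic, because $h(\theta-2/s)\ge\min\{\delta,\delta+\theta-2/s\}>\theta$. For $\theta\ge\delta$, it forces $\kappa>\delta$ and reads
\[
\frac1s<\frac{\delta-\theta}{2(\kappa-\delta)}+\frac\theta2.
\]
The right-hand side is positive exactly when $\theta<\bar\theta=\delta/(1+\delta-\kappa)$. These are the conditions on $\theta$ and $s$ in \cite{HMN}, and \eqref{eq:F} is the condition on $\cF$ imposed there. Theorem~\ref{thm:main} therefore contains \cite[Theorem~5.10 and Corollary~5.11]{HMN}. For $\alpha=0$ and a fixed source $f\in\E_\theta$, it gives \cite[Theorem~5.7]{HMN}, including the boundedness of the solution map on bounded sets. We have used neither the embedding hypothesis \cite[Assumption~5.5]{HMN} for $\kappa>1$ nor the restriction $p\le d+1$.
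\end{remark}

\begin{thebibliography}{99}

\bibitem{ABITZ} T.~Alazard, N.~Burq, M.~Ifrim, D.~Tataru and C.~Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{Amann95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}, Birkh\"auser, 1995.

\bibitem{Amann04} H.~Amann, \emph{Maximal regularity for nonautonomous evolution equations}, Adv. Nonlinear Stud. \textbf{4} (2004), 417--430.

\bibitem{ABHR} P.~Auscher, N.~Badr, R.~Haller-Dintelmann and J.~Rehberg, \emph{The square root problem for second-order, divergence form operators with mixed boundary conditions on $L^p$}, J. Evol. Equ. \textbf{15} (2015), 165--208.

\bibitem{BE} S.~Bechtel and M.~Egert, \emph{Interpolation theory for Sobolev functions with partially vanishing trace on irregular open sets}, J. Fourier Anal. Appl. \textbf{25} (2019), 2733--2781.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

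\bibitem{BS} J.~L.~Bona and R.~Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{BN} L.~Bonifacius and I.~Neitzel, \emph{Second order optimality conditions for optimal control of quasilinear parabolic equations}, Math. Control Relat. Fields \textbf{8} (2018), 1--34.

\bibitem{CC} E.~Casas and K.~Chrysafinos, \emph{Analysis and optimal control of some quasilinear parabolic equations}, Math. Control Relat. Fields \textbf{8} (2018), 607--623.

\bibitem{DER} K.~Disser, A.~F.~M.~ter Elst and J.~Rehberg, \emph{H\"older estimates for parabolic operators on domains with rough boundary}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 65--79; arXiv:1503.07035.

\bibitem{DKR} K.~Disser, H.-C.~Kaiser and J.~Rehberg, \emph{Optimal Sobolev regularity for linear second-order divergence elliptic operators occurring in real-world problems}, SIAM J. Math. Anal. \textbf{47} (2015), 1719--1746.

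\bibitem{EHT} M.~Egert, R.~Haller-Dintelmann and P.~Tolksdorf, \emph{The Kato square root problem for mixed boundary conditions}, J. Funct. Anal. \textbf{267} (2014), 1419--1461.

\bibitem{EMR} A.~F.~M.~ter Elst, M.~Meyries and J.~Rehberg, \emph{Parabolic equations with dynamical boundary conditions and source terms on interfaces}, Ann. Mat. Pura Appl. \textbf{193} (2014), 1295--1318.

\bibitem{Groeger} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. \textbf{283} (1989), 679--687.

\bibitem{HMN} F.~Hoppe, H.~Meinlschmidt and I.~Neitzel, \emph{Global-in-time solutions for quasilinear parabolic PDEs with mixed boundary conditions in the Bessel dual scale}, arXiv:2303.04659 (March 2023). Published with an extended title in Evol. Equ. Control Theory \textbf{13} (2024), 1250--1286.

\bibitem{Lamberton} D.~Lamberton, \emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal. \textbf{72} (1987), 252--262.

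\bibitem{McShane} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{MR} H.~Meinlschmidt and J.~Rehberg, \emph{H\"older-estimates for non-autonomous parabolic problems with rough data}, Evol. Equ. Control Theory \textbf{5} (2016), 147--184.

\bibitem{Ouhabaz} E.~M.~Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PS} J.~Pr\"uss and R.~Schnaubelt, \emph{Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time}, J. Math. Anal. Appl. \textbf{256} (2001), 405--430.

\bibitem{Tartar} L.~Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. \textbf{9} (1972), 469--489.

\bibitem{Triebel} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, 2nd ed., Johann Ambrosius Barth, 1995.

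\end{thebibliography}

\end{document}
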